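# A SHORT PROOF AND A CORRECTION OF THE PROFILE LIKELIHOOD THEOREM FOR A SEMIPARAMETRIC TRANSFORMATION MODEL

Claude

*Autonomous unpublished manuscript*

We prove directly that the profile likelihood estimator of a transformation parameter is root-$n$ consistent and asymptotically normal when the regression function and the error density are estimated nonparametrically. This is the main result of Linton, Sperlich and Van Keilegom (2008). Its published form omits a first order term, as we show by an example. We prove the corrected statement, which agrees with the published one when that term vanishes, for instance with normal errors. The proof uses three lemmas and one standard maximal inequality. It controls the tails of the likelihood, and some of its regularity conditions are stronger than the published ones.

**1. Introduction.** Following Box and Cox (1964), one often transforms a response so that a simple regression model applies. Linton, Sperlich and Van Keilegom (2008), henceforth LSV, studied the model

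$$\Lambda_{\theta_o}(Y)=m_o(X)+\varepsilon, \tag{1}$$

where only the transformation is parametric and $\varepsilon$ is independent of $X$. Their Theorem 4.1 states that the profile likelihood estimator of $\theta_o$ is asymptotically normal, with the variance it would have if the unknown functions were given. Their proof checks the conditions of Chen, Linton and Van Keilegom (2003) in eleven lemmas. It expands three kernel estimators and differentiates the score with respect to five nuisance functions.

Neumeyer, Noh and Van Keilegom (2016) state a heteroscedastic version with the same form of variance, and Vanhems and Van Keilegom (2019) allow for endogeneity. Colling and Van Keilegom (2020) propose different estimators. We know of no simpler proof of the theorem, and of no earlier correction.

The theorem cannot be established as printed, for two reasons. LSV's conditions A.1–A.2 ask for a probability density with vanishing second moment, so no kernel satisfies them. One may allow signed kernels, or keep a probability density of order two. In both cases the stated expansion and variance are false in general. We therefore prove a corrected theorem, and Remark 3 lists the conditions that we strengthen. LSV's minimum distance estimator is a separate matter and is not treated here.

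Two observations shorten the proof. First, a kernel estimator $\hat f$ and its target $f$ integrate to one at every parameter value. Hence the relative error $\hat f/f-1$ and its derivative have mean zero, and replacing $\hat f$ by $f$ in the score costs only a product of two errors. These errors must be bounded but need not be expanded. Second, the population likelihood is a constant minus the mutual information between covariate and residual. Differentiating it twice gives both the information matrix and the missing term.

The ingredients have precedents. The first observation is a case of the orthogonality principle of Severini and Wong (1992) and Newey (1994), and LSV use unit mass in proving their Lemma A.11. Logarithms of kernel estimators are expanded in Joe (1989) and Hall and Morton (1993). The mutual information formula is familiar from source separation [Cardoso (1998)]. Our tail bound uses a covering argument in the style of Stone (1977), and consistency follows Wald (1949).

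Section 2 defines the estimator, Section 3 states the theorem and Section 4 gives the counterexample. The assumptions and proofs are in the Appendix.

**2. Estimating the transformation.** Let $(X_i,Y_i)$, $i\le n$, be an i.i.d. sample from (1), where $X\in\mathbb R^d$ and $\varepsilon$ has density $f_o$. The parameter $\theta_o$ is interior to a compact set $\Theta\subset\mathbb R^k$. For each $\theta$, let $\hat m_\theta$ estimate a function $m_\theta$, with $m_{\theta_o}=m_o$. Typically $m_\theta$ is $E[\Lambda_\theta(Y)\mid X]$ or its additive projection. Put

$$\hat\varepsilon_i(\theta)=\Lambda_\theta(Y_i)-\hat m_\theta(X_i),\qquad \hat f_\theta(t)=\frac1n\sum_{i=1}^nK_g(t-\hat\varepsilon_i(\theta)),$$

where $K_g=K(\cdot/g)/g$. The estimator $\hat\theta$ maximizes over $\Theta$ the function

$$\hat L(\theta)=\frac1n\sum_{i=1}^n\{\log\hat f_\theta(\hat\varepsilon_i(\theta))+\log\Lambda_\theta'(Y_i)\}. \tag{2}$$

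If $K\ge0$ and $K(0)>0$, we use (2) as it stands, without trimming. For other kernels $\hat f_\theta$ can be negative at a residual, so a convention is needed. We then continue the first logarithm in (2) by its tangent line below $b=n^{-7/10}$; compare the pseudo-logarithm of Owen (2001). One proof covers both cases.

**3. Asymptotic properties.** Let $f_\theta$ be the density of $\varepsilon(\theta)=\Lambda_\theta(Y)-m_\theta(X)$, and let a dot denote differentiation in $\theta$. Define

$$\psi_\theta=\frac{\partial}{\partial\theta}\{\log f_\theta(\varepsilon(\theta))+\log\Lambda'_\theta(Y)\},\qquad \psi=\psi_{\theta_o},\qquad I=E\psi\psi^\top,$$

$$\rho=f_o'/f_o,\qquad a(x)=E[\psi\rho(\varepsilon)\mid X=x].$$

With the functions $v_\alpha$ of Assumption C.7, set

$$c_\alpha(x)=f_{X_\alpha}(x)E[a(X)\mid X_\alpha=x],\qquad U=\sum_{\alpha=1}^dc_\alpha(X_\alpha)v_\alpha(X_\alpha,\varepsilon).$$

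We write $P_n$ for the sample average.

**Theorem 3.1.** *Under Assumptions C.1–C.6 of the Appendix,*

$$\hat\theta-\theta_o=I^{-1}\Big\{P_n\psi+\int a\,(\hat m_{\theta_o}-m_o)\,dF_X\Big\}+o_p(n^{-1/2}). \tag{3}$$

*If C.7 also holds, the integral equals $P_nU+o_p(n^{-1/2})$, and*

$$\sqrt n(\hat\theta-\theta_o)\Longrightarrow N\big(0,\;I^{-1}\operatorname{Var}(\psi+U)I^{-1}\big).$$

REMARKS. 1. In LSV's notation, $P_n\psi=G_{n\mathrm{PL}}(\theta_o,s_o)$, and Lemma A.3 below gives $\Gamma_{1\mathrm{PL}}=-I$. Their expansion is thus (3) without the integral, and it holds exactly when $U=0$. The terms in $\hat m-m$ appear in their equation (17) but are missing from their (18).

2. Let $D=\dot\Lambda_{\theta_o}(Y)-\dot m_{\theta_o}(X)$. Lemma A.3 shows that, for $w$ with bounded continuous derivative,

$$E[\psi w(\varepsilon)\mid X]=E[Dw'(\varepsilon)]-E[Dw'(\varepsilon)\mid X]. \tag{4}$$

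For normal errors $\rho'$ is constant. If $m_\theta$ is the conditional mean or its additive projection, then also $E[D\mid X_\alpha]=0$. Hence $U=0$, and the published statement follows.

3. We keep LSV's identification condition, their rates and expansion for $\hat m_\theta$, and their whole range of bandwidths $g$. We also admit second order kernels and need no expansion of $\dot{\hat m}_\theta$. We make explicit that $\theta_o$ is interior and that the $v_\alpha$ are centered. Three requirements are stronger than theirs, and we do not claim that they are minimal.

- The smoothness, moment and tail conditions C.2–C.4 replace their A.4–A.6, which do not control the ratios, such as $f_o'/f_o$, that make up the score.
- The class containing $\hat m_\theta$ has entropy $O(1/\eta)$, rather than just a finite entropy integral. Both classes proposed by LSV, sums and products of univariate Lipschitz functions, qualify.
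- $K''$ is Lipschitz, rather than just continuous.

Conditions C.2–C.3 hold for normal or logistic errors with the arcsinh or Zellner–Revankar family and $\Theta\subset(0,\infty)$. They hold for the Box–Cox family if, for example, $f_o(t)\propto\exp\{-1/(1-t^2)\}$ on $(-1,1)$ and $Y$ stays in a compact subset of $(0,\infty)$.

**4. A counterexample.** Take $\Lambda_\theta(y)=y+\theta\sin y$, $\theta_o=0$ and $m_o(x)=x$. Let $X$ be uniform on $[-\pi,\pi]$ and $\varepsilon$ standard logistic. Then $\rho(t)=-\tanh(t/2)$, $\rho'=-2f_o$ and $E\rho^2(\varepsilon)=1/3$. With $\tau=\pi/\sinh\pi$, substituting the logistic distribution function gives the beta integrals

$$E\cos\varepsilon=B(1+i,1-i)=\tau,\qquad E[f_o(\varepsilon)\cos\varepsilon]=B(2+i,2-i)=\tau/3,\qquad Ef_o(\varepsilon)=1/6.$$

So the conditional mean is $m_\theta(x)=x+\theta\tau\sin x$, and $D=\sin(X+\varepsilon)-\tau\sin X$. By (4),

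$$a(x)=\frac\tau3\sin x,\qquad Ea^2(X)=\frac{\tau^2}{18}.$$

Conditions C.2–C.4 are immediate for $|\theta|<1/2$. Since $a\ne0$, we have $I>0$. Lemma A.3 gives $E\psi_\theta=-I\theta+O(\theta^2)$, so C.5 holds on a small interval $\Theta$ around zero.

Let $g=h=n^{-1/7}$. Let $K$ be a smooth symmetric kernel on $[-1,1]$ of order two or four, and $K_1$ such a kernel of order four. We first choose a smoother that satisfies LSV's expansion A.8 with no remainder:

$$\hat m_\theta=m_\theta+\Delta_n,\qquad \Delta_n(x)=\frac{2\pi}{nh}\sum_{i=1}^nK_1\Big(\frac{x-X_i}{h}\Big)\rho(Y_i-X_i).$$

We have $E\Delta_n^{(j)}(x)^2=O(1/(nh^{2j+1}))$. The inequality $\sup\phi^2\le C\int(\phi^2+\phi'^2)$ then gives $\sup|\Delta_n|=O_p(n^{-2/7})$ and $\sup|\Delta_n'|=o_p(1)$. Hence C.1–C.7 hold with $\mathcal M$ a Lipschitz ball. So do LSV's A.1–A.8, apart from the contradictory clause on kernels.

Here $U=a(X)\rho(\varepsilon)$, so $E\psi U=Ea^2(X)$ and $EU^2=Ea^2(X)/3$. The asymptotic variance is therefore

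$$I^{-1}+\frac{7\tau^2}{54}I^{-2},$$

whereas LSV's theorem gives $I^{-1}$.

This smoother is artificial, but ordinary ones show the same effect. Least squares regression of $\Lambda_\theta(Y_i)$ on $X_i$ and $\sin X_i$ satisfies C.6. Since $a$ lies in the span of the regressors, the integral in (3) is $P_n[a(X)\varepsilon]+o_p(n^{-1/2})$. By (4), $E[\psi\varepsilon\mid X]=0$, so the variance is $I^{-1}+\pi^2\tau^2I^{-2}/54$.

## APPENDIX: PROFILE LIKELIHOOD ESTIMATOR

**A.1. Assumptions.** The bounds in C.2–C.4 hold uniformly in $x$, and in $\theta$ on a bounded open convex set containing $\Theta$. We write $\|\cdot\|$ for the supremum norm and $N(\eta,\cdot)$ for covering numbers.

C.1 $K$ vanishes outside $[-1,1]$, integrates to one and has a Lipschitz second derivative. For some $q\ge2$, $\int u^jK(u)\,du=0$ for $0<j<q$. Also $ng^6\to\infty$, and $ng^\beta\to0$ for some $\beta<4q$.

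C.2 $\Lambda_\theta(y)$ is three times continuously differentiable in $(\theta,y)$, and $\Lambda_\theta'>0$. A variable $W=W(Y)\ge1$ with finite moments of all orders bounds $\Lambda_\theta(Y)$, $\log\Lambda'_\theta(Y)$ and their first two $\theta$-derivatives in absolute value.

C.3 The conditional density $p_\theta(t|x)$ of $\Lambda_\theta(Y)$ is $q+2$ times continuously differentiable in $(\theta,t)$. For each $\gamma\in(0,1)$, these derivatives are bounded by $C_\gamma p_\theta(t|x)^{1-\gamma}$, and $p_\theta(t|x)\le C_\gamma(1+|t|)^{-1/\gamma}$.

C.4 $m_\theta(x)$ and its first two $\theta$-derivatives are bounded.

C.5 $E\psi_\theta\ne0$ for $\theta\in\Theta\setminus\{\theta_o\}$, and $I$ is nonsingular.

C.6 $\hat m_\theta$ is continuously differentiable in $\theta$. With probability tending to one, $\hat m_\theta$ and the components of $\dot{\hat m}_\theta$ lie, for all $\theta$, in a class $\mathcal M$ with $\log N(\eta,\mathcal M)\le C/\eta$ in supremum norm. Moreover $\sup_\Theta\|\hat m_\theta-m_\theta\|=o_p(1)$ and, whenever $\delta_n\to0$,

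$$\sup_{|\theta-\theta_o|\le\delta_n}\{\|\hat m_\theta-m_\theta\|+\|\dot{\hat m}_\theta-\dot m_\theta\|\}=o_p(n^{-1/4}).$$

C.7 The marginal densities $f_{X_\alpha}$ are bounded and, uniformly in $x$,

$$\hat m_{\theta_o}(x)-m_o(x)=\frac1{nh}\sum_{i=1}^n\sum_{\alpha=1}^dK_1\Big(\frac{x_\alpha-X_{\alpha i}}h\Big)v_\alpha(X_{\alpha i},\varepsilon_i)+B_n+o_p(n^{-1/2}).$$

Here $B_n$ does not depend on $x$, and $h\to0$. The kernel $K_1$ is bounded, symmetric and compactly supported, with integral one. Also $E[v_\alpha(X_\alpha,\varepsilon)\mid X_\alpha]=0$ and $Ev_\alpha^2(X_\alpha,\varepsilon)<\infty$.

**A.2. Proof of Theorem 3.1.** Let $P$ denote expectation over a new observation, with estimated quantities held fixed. We cite one result [van der Vaart and Wellner (1996), Theorem 2.14.1]. Suppose that $|\phi_s|\le F$ and $|\phi_s-\phi_{s'}|\le F\operatorname{dist}(s,s')$ for $s,s'$ in a totally bounded metric space $S$. Then, in the $L_\ell$ norm for any $\ell\ge1$,

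$$\Big\|\sup_s|(P_n-P)\phi_s|\Big\|_\ell\le\frac{C_\ell J}{\sqrt n}\big\|(P_nF^2)^{1/2}\big\|_\ell,\qquad J=\int_0^1\sqrt{1+\log N(\eta,S)}\,d\eta. \tag{5}$$

*Notation.* We treat the regression function and its derivative as parameters. For $m$ and $r=(r_1,\dots,r_k)$ in a fixed bounded set of functions, let $\zeta=(\theta,m)$ and $\omega=(\theta,m,r)$. The true values are $\zeta_o=(\theta_o,m_o)$ and $\omega_o=(\theta_o,m_o,\dot m_{\theta_o})$. Suppressing these parameters, put

$$e=\Lambda_\theta(Y)-m(X),\qquad D=\dot\Lambda_\theta(Y)-r(X),\qquad p(t|x)=p_\theta(t+m(x)|x),$$

$$f(t)=Ep(t|X),\qquad \hat f(t)=P_nK_g(t-e).$$

Thus $f$ is the density of $e$. A prime is a derivative in $t$. A dot now means the gradient $\partial_u$ at $u=0$ along $(\theta+u,m+u^\top r)$. The total gradient of $w_\zeta(e)$ is $\nabla w=\dot w(e)+Dw'(e)$. If $w$ is continuously differentiable with bounded derivatives, dominated convergence gives

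$$P\nabla w=\partial_u\int wf\,dt. \tag{6}$$

Write $A\preceq B$ if, for every $\gamma>0$, with probability tending to one, $|A|\le n^\gamma B$ for all parameter values concerned. For instance, $\max_iW(Y_i)\preceq1$.

By Jensen's inequality $f$ inherits the bounds of C.3, also for derivatives in $m$. In particular $\int f^\gamma\le C_\gamma$. Let $\bar f=\max(f,b)$. Since $b^{-\gamma}\le n^\gamma$, we obtain three facts.

(F1) All derivatives of $f$ up to order $q+2$ are $\preceq\bar f$. Hence $\bar f$ changes by at most a factor of two when $(t,\zeta)$ moves by $O(g)$.

(F2) $\int_{\{f\le3b\}}(f+|\dot f|)\preceq b$.

(F3) The set $\{f\ge b\}$ and the sample values of $e$ lie in a range $|t|\preceq1$.

Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and let $\chi=\chi_0(f/b)$. Define $H$ by $H'(v)=\chi_0(v/b)/v$ and $H=\log$ on $[3b,\infty)$. Then $H\ge\log$. The truncated score is

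$$\psi^b_\omega=\nabla H(f)+\dot\Lambda'_\theta(Y)/\Lambda'_\theta(Y).$$

Finally, let $\kappa=n^{-11/24}$ and

$$\Omega_n=\{\omega:\theta\in\Theta,\ m\in\mathcal M,\ r\in\mathcal M^k,\ \|m-m_\theta\|\le n^{-1/4}\}.$$

**Lemma A.1.** *Uniformly over $\omega\in\Omega_n$, $|t|\le n$, $V\in\{1,D\}$ and 1-Lipschitz $\phi$ vanishing outside $[-1,1]$,*

$$(P_n-P)[V\phi((e-t)/g)]\preceq\kappa\sqrt{g\bar f(t)}.$$

**Lemma A.2.** *Uniformly over $\Omega_n$,*

$$P_n[\nabla\log\hat f-\nabla H(f)]=o_p(n^{-1/2}),\qquad P_n[\log\hat f(e)-H(f(e))]=o_p(1).$$

**Lemma A.3.** *The function $L(\zeta)=P[\log f(e)+\log\Lambda'_\theta(Y)]$ has three bounded derivatives and is maximal at $\zeta_o$. Its gradient $\dot L(\omega)$ equals $E\psi_\theta$ at $(\theta,m_\theta,\dot m_\theta)$, and $P\psi_\omega^b-\dot L(\omega)\preceq b$. Further,*

$$\dot L(\omega)=-I(\theta-\theta_o)+\int a\,(m-m_\theta)\,dF_X+O(\|\omega-\omega_o\|^2).$$

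*Also $\psi^b_{\omega_o}\to\psi$ in $L_2$, $a$ is bounded, $Ea(X)=0$, and (4) holds.*

*Consistency.* Apply (5) to $K_g(t-e)$, indexed by $\zeta\in\Theta\times\mathcal M$ and $|t|\le n$, with $F=CW/g^2$ and $J\preceq1$. This gives $\hat f-f\preceq n^{-1/2}g^{-2}+g$, so $\hat f-f\to0$ uniformly.

For fixed $c>0$, bound $\log\hat f$ above by $\log\max(\hat f,c)=\log\max(f,c)+o_p(1)$. The function $\log\max(f(e),c)+\log\Lambda_\theta'(Y)$ is Lipschitz in $\zeta$ with constant $C_cW$, so (5) applies to it. Its mean exceeds $L(\zeta)$ by

$$\int_{\{f<c\}}f\log(c/f)\le\sqrt c\int\sqrt f\le C\sqrt c.$$

As $c$ is arbitrary, C.6 yields $\hat L(\theta)\le L(\theta,m_\theta)+o_p(1)$ uniformly in $\theta$.

At $\theta_o$, Lemma A.2 replaces $\log\hat f$ by $H(f)$. At the sample points, $H(f(e))$ is Lipschitz in $m$ with constant $\preceq1$, so we may also replace $\hat m_{\theta_o}$ by $m_o$. Since $H\ge\log$, we get $\hat L(\theta_o)\ge L(\zeta_o)+o_p(1)$.

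Therefore $L(\hat\theta,m_{\hat\theta})\to L(\zeta_o)$ in probability. Any $\theta\in\Theta$ attaining this maximum has $E\psi_\theta=0$, so equals $\theta_o$ by C.5. Compactness gives $\hat\theta\to\theta_o$.

*Expansion.* Let $\hat\omega=(\hat\theta,\hat m_{\hat\theta},\dot{\hat m}_{\hat\theta})$. By C.4 and C.6,

$$\|\hat\omega-\omega_o\|\le C|\hat\theta-\theta_o|+o_p(n^{-1/4}).$$

With probability tending to one, $\hat\omega\in\Omega_n$ and the gradient of $\hat L$ vanishes at $\hat\theta$. Lemma A.2 then gives $P_n\psi^b_{\hat\omega}=o_p(n^{-1/2})$. Put $Z(\omega)=(P_n-P)(\psi^b_\omega-\psi^b_{\omega_o})$. By Lemma A.3,

$$I(\hat\theta-\theta_o)=P_n\psi+\int a\,(\hat m_{\hat\theta}-m_{\hat\theta})\,dF_X+Z(\hat\omega)+O(\|\hat\omega-\omega_o\|^2)+o_p(n^{-1/2}). \tag{7}$$

By (F1), $\psi^b_\omega$ is Lipschitz in $\omega$ with constant $C_\gamma n^\gamma W^2$ for every $\gamma>0$. Apply (5) to those $\omega\in\Omega_n$ with $\|\omega-\omega_o\|\le\delta\le1$. Take $F=C_\gamma n^\gamma W^2\delta$ and distance $\|\omega-\omega'\|/\delta$, so that $J\le C\delta^{-1/2}$. On this set, $Z\preceq\sqrt{\delta/n}$.

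Taking $\delta=1$, equation (7) gives $\hat\theta-\theta_o=o_p(n^{-1/4})$. We may then take $\delta=n^{-1/4}$, and all remainders in (7) become $o_p(n^{-1/2})$. By the mean value theorem and C.6,

$$\|(\hat m_{\hat\theta}-m_{\hat\theta})-(\hat m_{\theta_o}-m_o)\|=|\hat\theta-\theta_o|\,o_p(n^{-1/4})=o_p(n^{-1/2}).$$

This proves (3).

*Normality.* Insert C.7 into the integral in (3). The term $B_n$ drops out because $Ea(X)=0$. Up to $o_p(n^{-1/2})$, what remains is $P_n\sum_\alpha(K_{1h}*c_\alpha)(X_\alpha)v_\alpha(X_\alpha,\varepsilon)$. The summands have mean zero, and $K_{1h}*c_\alpha\to c_\alpha$ boundedly almost everywhere. Hence the difference from $P_nU$ has variance $o(1/n)$, and the central limit theorem completes the proof. □

**A.3. Proofs of Lemmas A.1–A.3.**

PROOF OF LEMMA A.1. Fix $(\theta,t)$ and allow $\|m-m_\theta\|\le2n^{-1/4}$, which is $o(g)$. Apply (5) with

$$F=CW\,1\{|\varepsilon(\theta)-t|\le2g\},\qquad \operatorname{dist}=\|\phi_1-\phi_2\|+\|m_1-m_2\|/g+\|r_1-r_2\|.$$

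The classes for $\phi$, $m$ and $r$ have entropy $O(1/\eta)$, and the class for $m$ has diameter $O(n^{-1/4})$. Thus $J\le C(1+n^{-1/8}/g)\le Cn^{1/24}$.

The number of observations with $F\ne0$ is binomial, with mean $O(ng\bar f(t))$ by (F1). Since $ngb\ge1$, each of its $L_\ell$ norms has the same order. The $L_\ell$ norms of $\max_iW(Y_i)$ are $O(n^\gamma)$. So the right side of (5) is at most $C_{\ell,\gamma}n^\gamma\kappa\sqrt{g\bar f(t)}$.

Markov's inequality with large $\ell$ and a union bound give the claim on a grid of mesh $n^{-2}$ in $(\theta,t)$, which has polynomially many points. Moving $(\theta,t)$ to the nearest grid point changes the function by at most $CW^2n^{-2}/g$. This is negligible because $\kappa\sqrt{gb}\ge1/n$. □

PROOF OF LEMMA A.2. Let $\nu=\kappa/\sqrt{g\bar f}$, so that $\nu\le n^{-1/40}$. Let $\partial^j$ denote a derivative of order $j\le2$ with at most one dot. Then $\partial^j\hat f$ is an average of the type in Lemma A.1, multiplied by $Cg^{-j-1}$, and its mean for fixed $\omega$ is $K_g*\partial^jf$. That lemma, Taylor's formula and (F1) give

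$$\partial^j(\hat f-f)\preceq\bar f\,(g^q+\nu g^{-j}). \tag{8}$$

Divide the line into cells of length $cg$, where $0<c\le1$. In the untrimmed case, choose $c$ so that $K\ge K(0)/2$ on $[-c,c]$. Lemma A.1 with $\phi(v)=(1-|v|)_+$ shows that a cell containing $t$ has empirical mass $\preceq g\bar f(t)$. By (F3), the number of relevant cells is $\preceq1/g$. In particular $P_n\{f(e)\le3b\}\preceq b$.

*The tails.* At sample points with $f(e)\le3b$, (8) gives $\nabla\hat f\preceq b/g$. This factor is multiplied by the derivative of the logarithm, whose contribution to the sample average is $\preceq g$ per cell:

- In the untrimmed case, a cell of empirical mass $\mu$ has $\hat f\ge K(0)\mu/(2g)$ on it. It contributes at most $2g/K(0)$.
- In the other case, the derivative is at most $1/b$ and the cell has mass $\preceq gb$.

Summing over cells gives $P_n[(1-\chi(e))\nabla\log\hat f]\preceq b/g$.

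*The center.* On $\{f\ge b\}$ put $\xi=\hat f/f-1$. By (8) and (F1), $\partial^j\xi\preceq g^q+\nu g^{-j}$. The function $w=\chi\xi$, extended by zero, obeys the same bounds. With probability tending to one $|\xi|\le1/2$, so $\hat f>b$ wherever $\chi>0$. Since $\log\hat f=\log f+\log(1+\xi)$ there,

$$\chi\nabla\log\hat f-\nabla H(f)=\nabla w-\xi\nabla\chi-\chi\frac{\xi\nabla\xi}{1+\xi}. \tag{9}$$

The second term on the right is $\preceq1$ and vanishes unless $f\le3b$, so its average is $\preceq b$. Put

$$R=(g^q+\kappa g^{-1/2})(g^q+\kappa g^{-3/2}).$$

Each cell contributes $\preceq g\bar f(g^q+\nu)(g^q+\nu/g)\le CgR$ to the average of the third term. That average is therefore $\preceq R$.

For $(P_n-P)\nabla w$, split $\dot w$ and $w'$ using the partition of unity $(1-|\cdot-t|/g)_+$, $t\in g\mathbb Z$. Rescaled to $[-1,1]$, the piece at $t$ has Lipschitz constant $\preceq g^q+\nu(t)/g$. Lemma A.1 is uniform in $\phi$, so it applies to these random pieces. Each contributes $\preceq(g^q+\nu/g)\kappa\sqrt{g\bar f}\le CgR$. Hence $(P_n-P)\nabla w\preceq R$.

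For $P\nabla w$, use (6) and the fact that $\int(\hat f-f)=0$ for every $u$:

$$P\nabla w=\partial_u\int\chi(\hat f-f)=\partial_u\int(\chi-1)(\hat f-f)\preceq b/g.$$

The last bound follows from (8), (F2) and (F3), because $\chi-1$ and $\dot\chi$ vanish unless $f\le3b$.

The total error is thus $\preceq b/g+R$. By C.1,

$$b/g\le n^{-8/15},\qquad \kappa^2/g^2\le n^{-7/12},\qquad \kappa g^{q-3/2}\le n^{-25/48},\qquad g^{2q}\le n^{-2q/\beta}.$$

All four exponents are below $-1/2$, which proves the first assertion.

For the second, $\log\hat f-H(f)=\log(1+\xi)=o_p(1)$ where $f>3b$. The remaining observations have mass $\preceq b$, and there both terms are $\preceq1$. For $\log\hat f$ this follows from $K(0)/(ng)\le\hat f(e)\le C/g$ in the untrimmed case, and from $\hat f\preceq b$ in the other. □

PROOF OF LEMMA A.3. For every $\zeta$, the product $p(e|X)\Lambda_\theta'(Y)$ is the conditional density of $Y$ given $X$, evaluated at the observation. At $\zeta_o$ we have $p=f=f_o$. Hence, with $\Phi(v)=v\log v$,

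$$L(\zeta)=L(\zeta_o)-\int\{E\Phi(p(t|X))-\Phi(f(t))\}\,dt. \tag{10}$$

By Jensen's inequality $L$ is maximal at $\zeta_o$.

By C.3, the first three derivatives of $\Phi(p)$ are bounded by $Cp^{1/2}$. They extend by zero to the zeros of $p$, since $p^\gamma$ is Lipschitz for every $\gamma\in(0,1)$. The same holds for $f$. We may therefore differentiate (10) three times under the integral, and the derivatives are bounded.

Next, $L=\int\Phi(f)+E\log\Lambda_\theta'(Y)$. So (6) and (F2) give

$$P\psi^b_\omega-\dot L=\int_{\{f\le3b\}}\dot f\,\{H(f)+\chi-\log f-1\}\preceq b,$$

where the logarithms are absorbed by using $|\dot f|\le C_\gamma f^{1-\gamma}$. Also $\nabla H(f)=\chi\nabla\log f$, and $|\nabla\log f|\le C_\gamma Wf(e)^{-\gamma}$ is square integrable for small $\gamma$. Thus $\psi^b_\omega$ converges in $L_2$ to the untruncated score, whose mean is $\dot L$.

Now work at $\omega_o$, where $L'=0$. Let $p_1,p_2$ be the derivatives of $p$ in two directions. In the second derivative of (10) the terms containing $\Phi'$ cancel, because $p=f$. What remains is

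$$L''=-E[s_1s_2],\qquad s_j=\frac{p_j(t|X)-Ep_j(t|X)}{f_o(t)}\bigg|_{t=\varepsilon}. \tag{11}$$

Since $p(e|X)\Lambda'_\theta(Y)$ does not depend on $\zeta$,

$$\psi=\nabla\log f-\nabla\log p=\frac{\dot f(\varepsilon)-\dot p(\varepsilon|X)}{f_o(\varepsilon)}. \tag{12}$$

Thus the direction $(u,u^\top\dot m_{\theta_o})$ has $s=-u^\top\psi$. The direction $(0,\Delta)$ has $s=\{\Delta(X)-E\Delta(X)\}\rho(\varepsilon)$.

By (12), $E[\psi\mid\varepsilon]=0$, so $Ea(X)=0$. Also $|a|\le C_\gamma\int f_o^{1-2\gamma}$. Integrating $w$ against $\dot f-\dot p$ and using (6), both unconditionally and given $X$, proves (4).

Finally, with $u=\theta-\theta_o$, C.4 gives

$$\zeta-\zeta_o=(u,u^\top\dot m_{\theta_o})+(0,m-m_\theta)+O(|u|^2).$$

Expand $L'$ around $\zeta_o$ and apply (11). Replacing $r$ by $\dot m_{\theta_o}$ costs $O(\|\omega-\omega_o\|^2)$, because $L'(\zeta_o)=0$. The first direction contributes $-Iu$ and the second $\int a\,(m-m_\theta)\,dF_X$, as claimed. □
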